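\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd,enumerate}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Geometric set-up}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Surgery, K-theory and the signature operator:\\ a short proof of the Piazza--Schick theorem}
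\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piazza and Schick used the signature operator to map the smooth surgery sequence of an odd-dimensional manifold to the analytic surgery sequence of Higson and Roe. We give a short proof of their theorem, with the same vertical maps and without inverting $2$.

Its analytic core, the delocalized Atiyah--Patodi--Singer index theorem for perturbed Dirac operators, is proved in full. The tools are the functional calculus of a single unitary and a commutator criterion for membership in the algebra $D^*$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed connected oriented smooth manifold $V$ of odd dimension $n\ge5$, with fundamental group $\Gamma$ and universal cover $\widetilde V$. Surgery theory \cite{Wall} places the structure set of $V$ in an exact sequence
\begin{equation}\label{eq:surgery}
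L_{n+1}(\ZZ\Gamma)\dashrightarrow\mathcal S(V)\to\mathcal N(V)\to L_n(\ZZ\Gamma).
\end{equation}
Here $\mathcal S(V)$ consists of the $h$-cobordism classes of oriented homotopy equivalences $M\to V$, and $\mathcal N(V)$ of the normal bordism classes of degree one normal maps. The dashed arrow is a group action. Coarse index theory supplies a second exact sequence, which comes from the inclusion $\iota$ of the Roe algebra $C^*(\widetilde V)^\Gamma$ in $D^*(\widetilde V)^\Gamma$:
\begin{equation}\label{eq:HR}
K_{n+1}(C^*_r\Gamma)\xrightarrow{\iota_*}K_{n+1}(D^*(\widetilde V)^\Gamma)\to K_n(V)\to K_n(C^*_r\Gamma).
\end{equation}

Higson and Roe \cite{HR} mapped \eqref{eq:surgery} to \eqref{eq:HR}, after inverting $2$, by means of signatures of Poincar\'e complexes. Piazza and Schick \cite{PS16} worked instead with the signature operator, perturbed following Hilsum--Skandalis \cite{HS} and Wahl \cite{Wahl}. They obtained a commutative diagram
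\begin{equation}\label{eq:main}
\begin{CD}
L_{n+1}(\ZZ\Gamma) &\ \dashrightarrow\ & \mathcal S(V) @>>> \mathcal N(V) @>>> L_n(\ZZ\Gamma)\\
@VV{\Ind_\Gamma}V @VV{\rho}V @VV{\beta}V @VV{\Ind_\Gamma}V\\
K_{n+1}(C^*_r\Gamma) @>{\iota_*}>> K_{n+1}(D^*(\widetilde V)^\Gamma) @>>> K_n(V) @>>> K_n(C^*_r\Gamma).
\end{CD}
\end{equation}
\emph{The aim of this paper is a short proof of that result}, which is Theorem~\ref{theo:main} below. The difficulty lies in the following index theorem of \cite{PS16}, which we prove in its original generality.

\begin{theorem}[Theorem \ref{theo:aps}]\label{theo:intro}
Let $D$ be an invariant Dirac type operator on an even-dimensional free cocompact $\Gamma$-manifold $W$ with boundary $j\colon\Sigma\hookrightarrow W$. Let $C$ be a self-adjoint norm limit of invariant finite propagation operators on $\Sigma$ such that $A=D_\pa+C$ is invertible. Then
\[
\iota_*\Ind(D,C)=j_*\rho(A)\quad\text{in }K_0(D^*(W)^\Gamma).
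\]
\end{theorem}

We keep the plan of \cite{PS14,PS16}. One passes to the cylinder $\RR\times\Sigma$, replaces the phase $U$ of $A+\pa_t$ by the first of the operators
\[
\frac{|A|+\pa_t}{A-\pa_t}\qquad\text{and}\qquad \xi\mapsto\sqrt{2|A|}\,e^{-t|A|}\xi,
\]
and uses the second to describe the kernel of its compression to $t\ge0$. These formulas are due to Piazza and Schick. The hard step is to show that both operators belong to $D^*$, since $A$ is not local and finite propagation speed fails. That step takes up most of the fifteen pages of \cite[Section~5]{PS16}. We make three simplifications.

\begin{enumerate}[(1)]
\item The first operator is $-h(U)$ for a continuous map $h\colon S^1\to S^1$ of degree one. It therefore lies in $D^*$ and is homotopic to $U$ there. No estimate is needed, and the Sobolev space analysis and the deformation argument of \cite{PS16} both disappear.
\item To place an invariant operator in $D^*$, it is enough to approximate its \emph{commutators} with Lipschitz functions by those of elements of the Roe algebra (Lemma~\ref{lem:criterion}). For the second operator this comes down to one explicit Fourier transform.
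\item We apply Theorem~\ref{theo:intro} directly to normal cobordisms over $[0,1]\times V$. A single formula then shows that $\rho$ is well defined and that the first square commutes. No composition formula for rho classes is needed.
\end{enumerate}

We use no result proved in \cite{PS16}. Like that paper, we take from Wahl the construction of the perturbation and the vanishing of the index for a homotopy equivalence. The remaining inputs are classical facts from surgery and index theory, listed in Sections~\ref{sub:algebras} and~\ref{sub:L}.

\begin{remark}
Other proofs of delocalized index theorems are known. For the spin Dirac operator and positive scalar curvature, Xie--Yu \cite{XY} and Zeidler \cite{Zeidler} use localization algebras, and Lyko \cite{Lyko} uses boundary conditions and relative K-homology. Bunke \cite{Bunke18} uses coarse homotopy theory. Perturbed operators are treated by Zenobi, who adapts the analysis of \cite{PS16} to Lipschitz manifolds in \cite{Zenobi17} and uses the pseudodifferential calculus of adiabatic groupoids in \cite{Zenobi19}. Weinberger--Xie--Yu \cite{WXY} construct an additive rho map on the topological structure group. These papers go further than we do in various directions, such as the other parity. The proof below needs none of their machinery: it uses no product formula, no boundary value problem and no second model of the analytic structure group.
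\end{remark}

\section{Perturbed operators and their index and rho classes}

\subsection{Coarse algebras and a commutator criterion}\label{sub:algebras}

A $\Gamma$-manifold is a Riemannian manifold with a free, proper, isometric action of a countable group $\Gamma$. If $W$ is a cocompact $\Gamma$-manifold with boundary $\Sigma$, we assume that it has a product collar $[-1,0]\times\Sigma$. We put $W_\infty=W\cup([0,\infty)\times\Sigma)$, write $t$ for the cylinder coordinate, and let $r\colon W_\infty\to W$ collapse the end onto $\Sigma$.

Propagation on a cocompact manifold is measured with a proper invariant metric $d$, whose choice does not matter. On $\RR\times\Sigma$ we use the product metric. On $W_\infty$ we use $d(rx,ry)+|t(x)-t(y)|$, reading $t$ as $0$ on $W$. The letter $X$ stands for $W_\infty$, for $\RR\times\Sigma$, or for a cocompact $\Gamma$-manifold without boundary.

A \emph{module} over $X$ is a separable Hilbert space $H$ with a nondegenerate representation of $C_0(X)$ and a compatible unitary action of $\Gamma$. We call a bounded operator $S$ on $H$ \emph{controlled} if it is invariant and has finite propagation. It is \emph{pseudolocal} if $[S,\phi]$ is compact for all $\phi\in C_0(X)$, and \emph{locally compact} if all $S\phi$ and $\phi S$ are compact. The norm closures of the pseudolocal and of the locally compact controlled operators are $D^*(X;H)$ and its ideal $C^*(X;H)$. The same definitions apply over $W$. We omit $H$ when it is the $L^2$-space at hand, and we regard operators $H\to H'$ as operators on $H\oplus H'$.

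We use the following standard facts \cite{Roe96,Roe02,HRbook,Siegel}.
\begin{enumerate}[(R1)]
\item Over a cocompact $W$, the algebras $C^*(W)^\Gamma\subset D^*(W)^\Gamma$ are defined with a sufficiently large module, and every module is a summand of such a module. This gives canonical maps $K_*(D^*(W;H))\to K_*(D^*(W)^\Gamma)$, compatible with inclusions of summands, and likewise for $C^*$. A continuous $\Gamma$-map $q\colon W\to W'$ turns $W$-modules into $W'$-modules, and this induces $q_*$.
\item For cocompact $W$ there are natural isomorphisms
\[
K_*(C^*(W)^\Gamma)\cong K_*(C^*_r\Gamma),\qquad K_{*+1}(D^*(W)^\Gamma/C^*(W)^\Gamma)\cong K_*(W/\Gamma).
\]
The boundary map becomes the assembly map, which sends the class $[D]$ of a Dirac type operator on a closed manifold to its index class.
\item An invariant Dirac type operator $D$ on $X$ is essentially self-adjoint, and $g(D)\in C^*(X)$ for all $g\in C_0(\RR)$.
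\end{enumerate}

For a bounded operator $S$ on an $X$-module put
\[
\Lip(S)=\sup\{\norm{[S,\phi]}:\ \phi\in C^\infty(X,\RR),\ |\phi|\le1,\ |d\phi|\le1\}.
\]
The next lemma combines the usual truncation of pseudolocal operators \cite{Roe96} with an average over signs. Commutators with Lipschitz functions and averaging arguments were used by \v Spakula and Tikuisis \cite{ST} to characterize Roe algebras.

\begin{lemma}\label{lem:criterion}
Let $S$ be a bounded invariant operator on an $X$-module $H$. If there are $S_k\in C^*(X;H)$ with $\Lip(S-S_k)\to0$, then $S\in D^*(X;H)$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(X)$ the commutator $[S,\phi]=\lim[S_k,\phi]$ is compact, so $S$ is pseudolocal.

Choose a locally finite family of real functions $\eta_i\in C_c^\infty(X)$, permuted by $\Gamma$ and with supports of uniformly bounded diameter, such that $\sum\eta_i^2=1$ and $\sum(|\eta_i|+|d\eta_i|)\le b$ for some constant $b$. In the cocompact case take the translates of a cutoff function. Along a cylinder, multiply these by a similar family of integer translates in $t$.

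For bounded $Q$ put $\Phi(Q)=\sum\eta_iQ\eta_i$. This is the compression of $\bigoplus_iQ$ by the isometry $\xi\mapsto(\eta_i\xi)_i$, so it is bounded. If $Q$ is invariant, then $\Phi(Q)$ is controlled. Since the family is locally finite, $\Phi$ preserves pseudolocality and local compactness. Thus $\Phi(S)\in D^*$ and $\Phi(S_k)\in C^*$.

For signs $\omega_i=\pm1$ put $\phi_\omega=\sum\omega_i\eta_i$. If $\xi,\zeta\in H$ have compact support, then
\[
\langle[Q,\phi_\omega]\phi_\omega\xi,\zeta\rangle=\langle Q\phi_\omega^2\xi,\zeta\rangle-\langle Q\phi_\omega\xi,\phi_\omega\zeta\rangle
\]
depends on finitely many signs, and its average over them is $\langle(Q-\Phi(Q))\xi,\zeta\rangle$. Hence
\[
\norm{Q-\Phi(Q)}\le b^2\Lip(Q).
\]
With $Q=S-S_k$ this gives $S-\Phi(S)=\lim(S_k-\Phi(S_k))\in C^*$. Therefore $S\in D^*$.
\end{proof}

Commutators will be estimated by the classical Duhamel argument; compare \cite[Section~3.2]{BR}. A \emph{chopping function} is here a smooth odd function $\chi\colon\RR\to[-1,1]$ that equals $1$ near $+\infty$.

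\begin{lemma}\label{lem:duhamel}
Let $T,T'$ be self-adjoint operators on $H,H'$. Let $\phi\colon H\to H'$ be a contraction with $\phi(\dom T)\subset\dom T'$ and $\norm{T'\phi-\phi T}\le c$. Then
\[
\norm{e^{isT'}\phi-\phi e^{isT}}\le\min(2,c|s|),\qquad\norm{\chi(T')\phi-\phi\chi(T)}\le c\,\norm{\widehat{\chi'}}_{L^1}
\]
for all $s\in\RR$ and every chopping function $\chi$.
\end{lemma}

\begin{proof}
For the first inequality, differentiate $e^{i\sigma T'}\phi e^{i(s-\sigma)T}\xi$ in $\sigma$, where $\xi\in\dom T$. The second follows from the first and from
\[
\chi(x)=\frac1{2\pi}\int\widehat{\chi'}(s)\,\frac{e^{isx}-1}{is}\,ds.
\]
When $T$ or $T'$ is substituted for $x$, this integral converges on each vector of the domain.
\end{proof}

Higson and Roe obtain the following result from resolvent integrals \cite[I, Section~5]{HR}. The two lemmas give it directly.

\begin{proposition}\label{prop:calculus}
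Let $T=D+B$, where $D$ is an invariant Dirac type operator on $X$ and $B$ is a self-adjoint norm limit of controlled operators. For $g\in C_0(\RR)$ and every chopping function $\chi$,
\[
g(T)\in C^*(X),\qquad\chi(T)\in D^*(X),\qquad\chi(T)-\chi(D)\in C^*(X).
\]
\end{proposition}

\begin{proof}
Controlled operators are multipliers of $C^*(X)$, and hence so is $B$. For $\lambda>\norm B$, (R3) shows that
\[
(T+i\lambda)^{-1}=\sum_{k\ge0}(D+i\lambda)^{-1}\bigl(-B(D+i\lambda)^{-1}\bigr)^k\in C^*(X).
\]
The function $(x+i\lambda)^{-1}$ generates the $C^*$-algebra $C_0(\RR)$, which proves the first claim. In particular $\chi(T)-\chi(T/k)\in C^*(X)$ for all $k\ge1$, and the same holds for $D$.

For $\phi$ as in the definition of $\Lip$ we have $\norm{[T,\phi]}\le1+2\norm B$. Lemma~\ref{lem:duhamel} gives $\Lip(\chi(T/k))=O(1/k)$, so $\chi(T)\in D^*(X)$ by Lemma~\ref{lem:criterion}. With $\phi=1$, Lemma~\ref{lem:duhamel} gives $\norm{\chi(T/k)-\chi(D/k)}=O(1/k)$, which proves the last claim.
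\end{proof}

\subsection{Rho classes}

Let $D$ be an invariant Dirac type operator on an odd-dimensional cocompact $\Gamma$-manifold $\Sigma$ without boundary. A \emph{trivializing perturbation} is a self-adjoint norm limit $C$ of controlled operators such that $A=D+C$ is invertible. The projection $p=1_{(0,\infty)}(A)$ then equals $\frac12(1+\chi(A))$ for a suitable chopping function, so it lies in $D^*(\Sigma)$.

\begin{definition}
The \emph{rho class} of $A$ is $\rho(A)=[p]\in K_0(D^*(\Sigma)^\Gamma)$.
\end{definition}

\begin{lemma}\label{lem:rho}
We have $\rho(-A)=-\rho(A)$, and the image of $\rho(A)$ in $K_1(\Sigma/\Gamma)$ is $[D]$.
\end{lemma}

\begin{proof}
The sum $\rho(A)+\rho(-A)$ is the class of the identity of $L^2(\Sigma)$. This projection is the defect of the shift on $L^2(\Sigma)\otimes\ell^2(\mathbb N)$, an isometry in $D^*$, so its class is zero. By Proposition~\ref{prop:calculus}, $p$ agrees modulo $C^*(\Sigma)$ with $\frac12(1+\chi(D))$, which represents $[D]$.
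\end{proof}

\subsection{Index classes on manifolds with cylindrical ends}\label{sub:index}

\begin{setup}\label{setup}
Let $W$ be an even-dimensional cocompact $\Gamma$-manifold with boundary $\Sigma$. Let $D$ be an odd invariant Dirac type operator on a bundle $E^+\oplus E^-$, of product form on the collar and extended to $W_\infty$. Thus, for $t\ge-1$, both $E^\pm$ are identified with one bundle on $\Sigma$, and $D^+=D_\pa+\pa_t$. Let $C$ be a trivializing perturbation of $D_\pa$, and put $A=D_\pa+C$, acting on $H=L^2(\Sigma)$. Choose a smooth function $\theta(t)$ that vanishes for $t\le-1$ and equals $1$ for $t\ge0$. Define odd self-adjoint operators $T$ on $W_\infty$ and $\overline T$ on $\RR\times\Sigma$ by
\[
T^+=D^++\theta(t)\,C,\qquad\overline T^+=A+\pa_t.
\]
\end{setup}

Proposition~\ref{prop:calculus} applies to $T$ and $\overline T$. Choose $\delta>0$ with $|A|\ge\delta$, and fix a chopping function $\chi$ equal to $1$ on $[\delta,\infty)$. Since $\overline T^2=A^2-\pa_t^2\ge\delta^2$, the operator
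\begin{equation}\label{eq:U}
U:=\chi(\overline T)^+=(A+\pa_t)(A^2-\pa_t^2)^{-1/2}
\end{equation}
is a unitary in $D^*(\RR\times\Sigma)$. Extend the identification $E^+\cong E^-$ over $W$ as an invariant Borel unitary bundle map. Then $\chi(T)^+$ is an element of $D^*(W_\infty)$, acting on $\HH=L^2(W_\infty,E^+)$.

For $R\ge0$ let $P_R$ be the characteristic function of $[R,\infty)\times\Sigma$, on either manifold, and put $P=P_0$. For $S\in D^*(\RR\times\Sigma)$ we extend $PSP$ by zero to an element of $D^*(W_\infty)$. Put
\[
J=\{S\in D^*(W_\infty):\ \norm{P_RS}+\norm{SP_R}\to0\text{ as }R\to\infty\},\qquad I=J\cap C^*(W_\infty).
\]
Approximation by finite propagation operators shows that these are closed ideals in $D^*(W_\infty)$. The ideal $I$ is the relative Roe algebra $C^*(W\subset W_\infty)^\Gamma$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item The map $\tau\colon D^*(\RR\times\Sigma)\to D^*(W_\infty)/J$, $S\mapsto PSP+J$, is a unital $*$-homomorphism.
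\item $\chi(T)^++J=\tau(U)$.
\item If $\HH$ is regarded as a $W$-module through $r$, then $J\subset D^*(W;\HH)$ and $I\subset C^*(W;\HH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $W_\infty$ we have $1-P\in J$. If $S$ and $S'$ have finite propagation, then $PS(1-P)S'P$ is annihilated on both sides by $P_R$ for large $R$.

(b) Let $\psi\colon\RR\to[0,1]$ be smooth, zero for $t\le\frac14$ and one for $t\ge\frac12$. Regard multiplication by $\psi(t/R)$ as an operator $\psi_R$ from sections over $W_\infty$ to sections over $\RR\times\Sigma$. Since $C$ commutes with functions of $t$, we have $\norm{\overline T\psi_R-\psi_RT}\le\norm{\psi'}_\infty/R$. Now write
\[
P_R\bigl(\chi(T)-P\chi(\overline T)P\bigr)=P_R\bigl(\psi_R\chi(T)-\chi(\overline T)\psi_R\bigr)+P_R\,\chi(\overline T)(\psi_R-P).
\]
The first term tends to zero in norm by Lemma~\ref{lem:duhamel}. So does the second, because $\psi_R-P$ is supported in $t\le R/2$ and $\chi(\overline T)$ is a norm limit of finite propagation operators. The bracket on the left is self-adjoint, so the same holds with $P_R$ on its right.

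(c) An element of $J$ is a norm limit of operators $(1-P_R)S(1-P_R)$ with $S$ controlled and pseudolocal over $W_\infty$. These are controlled over $W$, since $r$ does not increase distances. They are pseudolocal over $W$, since for $\phi\in C_0(W)$ the function $\phi\circ r$ agrees on the support of $1-P_R$ with an element of $C_0(W_\infty)$. The same argument applies to $I$ and local compactness.
\end{proof}

By (b), $\chi(T)^+$ is unitary modulo $J$. It is also unitary modulo $C^*(W_\infty)$, because $1-\chi^2\in C_0(\RR)$. Hence it is unitary modulo $I$. By (c) and (R1) we have homomorphisms
\[
r_*\colon K_0(I)\to K_0(C^*(W)^\Gamma),\qquad r_*\colon K_0(J)\to K_0(D^*(W)^\Gamma).
\]
Write $\pa_I$ and $\pa_J$ for the index maps of the two ideals. On a unitary that lifts to a partial isometry $S$, they take the value $[1-S^*S]-[1-SS^*]$.

\begin{definition}
The \emph{index class} is $\Ind(D,C)=r_*\pa_I[\chi(T)^+]\in K_0(C^*(W)^\Gamma)\cong K_0(C^*_r\Gamma)$.
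\end{definition}

\begin{remark}\label{rem:MF}
A Borel fundamental domain identifies $I$ with $\mathbb K\otimes C^*_r\Gamma$, and $C^*(W;L^2(W,E^+))$ with a full corner of it. The inclusion of this corner induces an isomorphism in K-theory whose inverse is $r_*$. So $\Ind(D,C)$ is the class defined in \cite{PS16}.

Suppose that $C$ comes from a smoothing operator with coefficients in the Mishchenko bundle. Tensoring with the regular representation of $C^*_r\Gamma$ maps the adjointable operators on the Mishchenko $L^2$-module of $W_\infty/\Gamma$ faithfully to operators on $\HH$. It maps the compact operators onto $I$ and respects the functional calculus. By naturality of the index map, $\Ind(D,C)$ is then the Mishchenko--Fomenko index used in \cite{LP,Wahl}.
\end{remark}

\subsection{The signature operator and the index map on L-groups}\label{sub:L}

In this subsection $\Gamma$ is finitely presented. Manifolds are compact, oriented and equipped with a map to $B\Gamma$, and operators act on the induced $\Gamma$-covers. We write $D_Z$ for the signature operator of $Z$. In odd dimensions we follow \cite{Wahl,PS16}: $D_Z$ acts on all forms, and the signature operator of $\RR\times Z$ has positive part $D_Z+\pa_t$. Then $D_{-Z}=-D_Z$. For a map $F\colon N\to Y$ over $B\Gamma$ put $Z_F=N\sqcup(-Y)$.

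Let $f$ be a smooth oriented homotopy equivalence between closed odd-dimensional manifolds. Wahl \cite[Sections 2 and 3]{Wahl}, building on \cite{HS}, constructs a smoothing trivializing perturbation $C_f\in C^*(\widetilde Z_f)$ of $D_{Z_f}$. It depends on Riemannian metrics and further choices, which we make separately over each component of the target. Reversing both orientations changes the sign of the chirality operator in her formulas, and turns $D_{Z_f}+C_f$ into its negative.

A \emph{cycle} is a degree one normal map $F\colon(N,\pa N)\to(Y,\pa Y)$ over $B\Gamma$ whose restriction $\pa F$ to the boundary is a homotopy equivalence. We take $F$ smooth and of product form near the boundary. In even dimensions put
\[
\Ind(F)=\Ind(D_{Z_F},C_{\pa F})\in K_0(C^*_r\Gamma).
\]

\begin{theorem}[Wahl {\cite[Section 4 and Theorem 8.4]{Wahl}}]\label{theo:wahl}
If $F$ is a homotopy equivalence of pairs, then $\Ind(F)=0$ for all choices.
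\end{theorem}

We also use three classical facts.
\begin{enumerate}[(S1)]
\item \emph{Geometric L-groups} \cite[Chapter 9]{Wall}; see also \cite{WXY}. For $m\ge5$, every element of $L_m(\ZZ\Gamma)$ is the surgery obstruction $\sigma(F)$ of an $m$-dimensional cycle. The obstruction is additive under disjoint union and changes sign with the orientation. If $\sigma(F)=0$, there is a homotopy equivalence of pairs $F'$ with $\pa F'=\pa F$ such that $F\cup(-F')$ bounds a normal map of manifolds over $B\Gamma$.
\item \emph{Bordism invariance} \cite{RW}. For a map $q$ from a closed oriented manifold $Z$ to a CW-complex, the K-homology class $q_*[D_Z]$ depends only on the oriented bordism class of $q$.
\item \emph{Gluing} \cite{Bunke95,LP}. If $Z$ and $Z'$ are even-dimensional with the same Riemannian boundary, and $C$ is a smoothing trivializing perturbation on that boundary, then
\[
\Ind(D_Z,C)-\Ind(D_{Z'},C)=\Ind(D_{Z\cup(-Z')}).
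\]
\end{enumerate}

The next statement is \cite[Theorem 9.1]{Wahl}. Wahl introduces this map with $2$ inverted, so we recall why it exists integrally.

\begin{proposition}\label{prop:L}
For even $m\ge6$, the rule $\Ind_\Gamma(\sigma(F))=\Ind(F)$ defines a homomorphism $\Ind_\Gamma\colon L_m(\ZZ\Gamma)\to K_0(C^*_r\Gamma)$.
\end{proposition}

\begin{proof}
If $\sigma(F)=0$, take $F'$ as in (S1). Then $Z_F\cup(-Z_{F'})$ bounds over $B\Gamma$. So (S2), (S3) and Theorem~\ref{theo:wahl} give $\Ind(F)=\Ind(F')=0$. The index is additive under disjoint union. If $\sigma(F_1)=\sigma(F_2)$, it follows that $\Ind(F_1)+\Ind(-F_2)$ and $\Ind(F_2)+\Ind(-F_2)$ both vanish, whatever the choices.
\end{proof}

In odd degree $n$, the map $\Ind_\Gamma$ of \cite{PS16} is given by the same rule with odd index classes. A closed cycle $f\colon M\to V$ needs no perturbation, so by definition
\begin{equation}\label{eq:closed}
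\Ind_\Gamma(\sigma(f))=\Ind(D_M)-\Ind(D_V)\in K_n(C^*_r\Gamma).
\end{equation}
This is the only property of the odd map that we use.

\begin{remark}
A homomorphism satisfying \eqref{eq:closed} can also be obtained from Proposition~\ref{prop:L} alone. Multiply cycles by $S^1$, apply $\Ind_{\Gamma\times\ZZ}$, and project $K_0(C^*_r(\Gamma\times\ZZ))$ to its summand $K_1(C^*_r\Gamma)$. Formula \eqref{eq:closed} holds because the index of $D_Z+\pa_t$ on $S^1\times Z$ is the exterior product of $\Ind(D_Z)$ with a generator of $K_1(C^*\ZZ)$.
\end{remark}

\section{The delocalized index theorem}

\begin{theorem}\label{theo:aps}
In the situation of \ref{setup}, let $j\colon\Sigma\to W$ and $\iota\colon C^*(W)^\Gamma\to D^*(W)^\Gamma$ be the inclusions. Then
\[
\iota_*\Ind(D,C)=j_*\rho(D_\pa+C)\quad\text{in }K_0(D^*(W)^\Gamma).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof} and does not use Section~\ref{sub:L}. We apply the theorem in the following form.

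\begin{corollary}\label{cor:bordism}
Suppose that $\Sigma=\Sigma_0\sqcup\Sigma_1$ and $D_\pa+C=(-A_0)\oplus A_1$. Let $q\colon W\to W'$ be a continuous $\Gamma$-map to a cocompact $\Gamma$-manifold, with restrictions $q_i$ to $\Sigma_i$. Then
\[
\iota_*\Ind(D,C)=(q_1)_*\rho(A_1)-(q_0)_*\rho(A_0)\quad\text{in }K_0(D^*(W')^\Gamma),
\]
where the index is regarded as an element of $K_0(C^*_r\Gamma)$.
\end{corollary}

\begin{proof}
Apply $q_*$ to the theorem, and use (R2) and Lemma~\ref{lem:rho}.
\end{proof}

\section{From the surgery sequence to the Higson--Roe sequence}

\subsection{The maps $\rho$ and $\beta$}

Let $V$ be as in the introduction, and let $u\colon V\to B\Gamma$ classify its universal cover. For $f\colon M\to V$ put $q_f=f\sqcup\id\colon Z_f\to V$, with lift $\tilde q_f$. For an oriented homotopy equivalence and for a degree one normal map, respectively, define
\begin{align*}
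\rho(f)&=(\tilde q_f)_*\,\rho(D_{Z_f}+C_f)\in K_0(D^*(\widetilde V)^\Gamma),\\
\beta(f)&=(q_f)_*[D_{Z_f}]=f_*[D_M]-[D_V]\in K_1(V).
\end{align*}
By (S2), $\beta$ is well defined on $\mathcal N(V)$.

\begin{proposition}\label{prop:difference}
Let $F\colon N\to[0,1]\times V$ be a cycle that restricts to the homotopy equivalence $f_i\colon M_i\to V$ over $\{i\}\times V$. For any choices made in defining $\rho(f_0)$ and $\rho(f_1)$,
\[
\rho(f_1)-\rho(f_0)=\iota_*\Ind_\Gamma(\sigma(F)).
\]
In particular $\rho(f)$ is independent of the choices, and $\rho$ is well defined on $\mathcal S(V)$.
\end{proposition}

\begin{proof}
We have $\pa Z_F=(-Z_{f_0})\sqcup Z_{f_1}$. Extend the given metrics over $Z_F$ and take $C_{\pa F}=(-C_{f_0})\oplus C_{f_1}$. The map $Z_F\to[0,1]\times V\to V$ restricts to $q_{f_i}$ on $Z_{f_i}$. Corollary~\ref{cor:bordism}, applied to its lift, gives $\rho(f_1)-\rho(f_0)=\iota_*\Ind(F)$, which is the formula.

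If $N$ is an $h$-cobordism, then $F$ is a homotopy equivalence of pairs, and $\Ind(F)=0$ by Theorem~\ref{theo:wahl}. The case $F=\id\times f$ gives the independence of the choices.
\end{proof}

\subsection{Commutativity of the diagram}

\begin{theorem}[Piazza--Schick]\label{theo:main}
Let $V$ be a closed connected oriented smooth manifold of odd dimension $n\ge5$ with fundamental group $\Gamma$. Then \eqref{eq:main} is a commutative diagram with exact rows. For the first square this means that
\[
\rho(a\cdot x)=\rho(x)+\iota_*\Ind_\Gamma(a)\qquad\text{for all }a\in L_{n+1}(\ZZ\Gamma),\ x\in\mathcal S(V).
\]
The same holds for the maps $\rho_\Gamma=\tilde u_*\rho$ and $\beta_\Gamma=u_*\beta$ and the universal sequence
\[
K_{n+1}(C^*_r\Gamma)\to K_{n+1}(D^*_\Gamma)\to K_n(B\Gamma)\to K_n(C^*_r\Gamma),
\]
which is the direct limit of the Higson--Roe sequences of the cocompact subcomplexes of $E\Gamma$.
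\end{theorem}

\begin{proof}
The rows are the exact sequences \eqref{eq:surgery} and \eqref{eq:HR}, and we have seen that the vertical maps are well defined.

\emph{First square.} Let $x=[f\colon M\to V]$. The action is defined by realizing $a$ as the obstruction of a cycle $F_0\colon N\to[0,1]\times M$ that is the identity over $0$ and a homotopy equivalence $g$ over $1$. Then $a\cdot x=[f\circ g]$; see \cite[Chapter 10]{Wall}. The composite $F=(\id\times f)\circ F_0$ is a cycle over $[0,1]\times V$ with ends $f$ and $f\circ g$, its bundle data being transported by a homotopy inverse of $f$. A homotopy equivalence of target pairs does not change the surgery obstruction, so $\sigma(F)=a$. Proposition~\ref{prop:difference} is now the required identity.

\emph{Second square.} By Lemma~\ref{lem:rho} and naturality, the image of $\rho(f)$ in $K_n(V)$ is $(q_f)_*[D_{Z_f}]=\beta(f)$.

\emph{Third square.} By (R2), the assembly map sends $\beta(f)$ to $\Ind(D_M)-\Ind(D_V)$. By \eqref{eq:closed} this is $\Ind_\Gamma(\sigma(f))$.

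Finally, $u$ induces a map from \eqref{eq:HR} to the universal sequence that is the identity on $K_*(C^*_r\Gamma)$. Composing with it gives the last assertion.
\end{proof}

\section{Proof of the delocalized index theorem}\label{sec:proof}

We keep the notation of Section~\ref{sub:index}, and put $p=1_{(0,\infty)}(A)$.

\subsection{Passing to the cylinder}

Define $h\colon S^1\to S^1$ by
\[
h(z)=\begin{cases}-z^2,&\operatorname{Re}z\ge0,\\ 1,&\operatorname{Re}z\le0.\end{cases}
\]
This map is continuous and has degree one, so it is homotopic to the identity. By continuous functional calculus, $w:=h(U)$ is a unitary in $D^*(\RR\times\Sigma)$ with the same $K_1$-class as $U$. Naturality of the index map for $I\subset J$, together with Lemma~\ref{lem:local}, gives
\begin{equation}\label{eq:reduction}
\iota_*\Ind(D,C)=r_*\pa_J[\chi(T)^+]=r_*\pa_J[\tau(U)]=r_*\pa_J[\tau(w)].
\end{equation}

\subsection{The computation on the half-cylinder}

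For $t>0$ define $g_t\in C_0(\RR)$ by $g_t(x)=\sqrt{2x}\,e^{-tx}$ for $x\ge0$ and $g_t(x)=0$ for $x\le0$. Put
\[
G\colon H\to H':=L^2([0,\infty),H)=P\HH,\qquad(G\xi)(t)=g_t(A)\xi.
\]
Since $\int_0^\infty g_t(x)^2\,dt=1$ for $x>0$, this is an invariant partial isometry with $G^*G=p$.

\begin{proposition}\label{prop:toeplitz}
The projection $GG^*$ lies in $J$, and $\pa_J[\tau(w)]=[GG^*]$.
\end{proposition}

\begin{proof}
By the spectral theorem, represent $A$ as multiplication by a real function $a$ with $|a|\ge\delta$. The operators $w$ and $P$ decompose accordingly into operators on $L^2(\RR)$. After Fourier transformation in $t$, \eqref{eq:U} shows that $U$ is multiplication by $(a+i\lambda)/|a+i\lambda|$, whose real part has the sign of $a$. So $w_a=1$ for $a<0$. For $a>0$, the operator $w_a$ has the symbol
\[
-\frac{a+i\lambda}{a-i\lambda}=1-\frac{2a}{a-i\lambda},\qquad\text{that is,}\qquad(w_av)(t)=v(t)-2a\int_t^\infty e^{a(t-s)}v(s)\,ds.
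\]
Let $e_a$ be the unit vector $\sqrt{2a}\,e^{-at}$ supported in $t\ge0$, and let $\check e_a$ be its reflection in $t=0$. The formula shows that
\[
Pw_a(1-P)=0,\qquad(1-P)w_aPv=-\langle v,e_a\rangle\,\check e_a.
\]
Since $w$ is unitary, it follows that
\[
(PwP)(PwP)^*=P,\qquad P-(PwP)^*(PwP)=Pw^*(1-P)wP=GG^*.
\]
For the last equality, note that both sides are the projection onto $e_a$ where $a>0$ and vanish where $a<0$. Thus $S=(1-P)+PwP\in D^*(W_\infty)$ is a lift of $\tau(w)$ with $SS^*=1$ and $1-S^*S=GG^*$.
\end{proof}

Regard $H'$ as a $\Sigma$-module, with functions acting on the values in $H$. Through $j$ it is a summand of the $W$-module $\HH$ of Lemma~\ref{lem:local}(c).

\begin{proposition}\label{prop:G}
The operator $G$ belongs to $D^*(\Sigma;H\oplus H')$.
\end{proposition}

We prove this in the next subsection. It shows that $GG^*$ and $G^*G=p$ are Murray--von Neumann equivalent in $D^*(W;H\oplus\HH)$. By \eqref{eq:reduction}, Proposition~\ref{prop:toeplitz} and (R1),
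\[
\iota_*\Ind(D,C)=r_*[GG^*]=j_*[p]=j_*\rho(A),
\]
which is Theorem~\ref{theo:aps}.

\subsection{Proof of Proposition \ref{prop:G}: the operator $G$ lies in $D^*$}

A square integrable function $k$ from $[0,\infty)$ to the bounded operators on $H$ defines an operator $\xi\mapsto k(\cdot)\xi$ from $H$ to $H'$, and
\begin{equation}\label{eq:column}
\norm{\xi\mapsto k(\cdot)\xi}^2\le\int_0^\infty\norm{k(t)}^2\,dt.
\end{equation}
If $k$ is a step function whose values are controlled and locally compact, then this operator is controlled and locally compact over $\Sigma$.

The function $t\mapsto g_t(A)$ is norm continuous for $t>0$, and it takes values in $C^*(\Sigma)$ by Proposition~\ref{prop:calculus}. Since $|A|\ge\delta$, its norm is at most $t^{-1/2}e^{-\delta t/2}$. On $[\varepsilon,\infty)$ it is therefore an $L^2$-limit of such step functions. By \eqref{eq:column},
\[
P_\varepsilon G\in C^*(\Sigma;H\oplus H')\qquad\text{for every }\varepsilon>0.
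\]

It remains to estimate the commutators of $G-P_\varepsilon G$. The Fourier transform of $g_t$ is
\[
\widehat{g_t}(s)=\int_0^\infty\sqrt{2x}\,e^{-(t+is)x}\,dx=\sqrt{\pi/2}\;(t+is)^{-3/2}.
\]
It is integrable, so $g_t(A)=\frac1{2\pi}\int\widehat{g_t}(s)e^{isA}\,ds$. Moreover $\frac1{2\pi}|\widehat{g_t}(s)|\le|s|^{-3/2}$ for all $t>0$. Lemma~\ref{lem:duhamel} with $c=1+2\norm C$ gives
\[
\Lip(g_t(A))\le\int_\RR|s|^{-3/2}\min(2,c|s|)\,ds=:\kappa<\infty,
\]
and $\kappa$ does not depend on $t$. Applying \eqref{eq:column} to $k(t)=[g_t(A),\phi]$ on $(0,\varepsilon)$ yields
\[
\Lip(G-P_\varepsilon G)\le\kappa\sqrt\varepsilon.
\]
By Lemma~\ref{lem:criterion}, $G\in D^*(\Sigma;H\oplus H')$. This completes the proofs of Theorems~\ref{theo:aps} and~\ref{theo:main}.\qed

\end{document}
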